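\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\Igr}{\mathcal I_{\mathrm{gr}}}
\newcommand{\Wloc}{W_{\mathrm{loc}}}
\newcommand{\chgr}{\operatorname{ch}_{\mathrm{gr}}}

\begin{document}

\title{A short proof of BGG reciprocity for $\lie{sl}_2[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Chari and Manning proved that the indecomposable projective graded modules for $\lie{sl}_2[t]$ are filtered by global Weyl modules, with multiplicities equal to Jordan--H\"older multiplicities of local Weyl modules. We prove this theorem from the definitions and textbook facts. Transposition identifies the top weight space of each layer of the filtration with a multiplicity space of a global Weyl module. The properties of global Weyl modules which are then needed come from their realization as symmetric tensors, which we deduce from Hartogs' theorem. No character formula, dimension count or combinatorial identity is used.
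\end{abstract}

\maketitle

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra. The graded modules for the current algebra $\lie g[t]$ form a non--semisimple category, in which the global and local Weyl modules of Chari and Pressley \cite{CP} occupy a central place. Bennett, Chari and Manning \cite{BCM} found a version of the reciprocity of Bernstein, Gelfand and Gelfand \cite{BGG} for this category: the projective cover of a simple module is filtered by global Weyl modules, and the multiplicities can be read off from composition series of local Weyl modules. They proved this for $\lie{sl}_2$ and conjectured it for every $\lie g$.

Their proof maps a truncated projective module to a tensor power of $\bc^2[t]$ and describes the image by a theorem of Chari and Loktev \cite{CL}. It then bounds a number of generators, using an identity of Garland together with the presentation and dimension of the local Weyl module from \cite{CP}. A shorter strategy was found by Bennett, Berenstein, Chari, Khoroshkin and Loktev \cite{BBCKL}. They showed that the layers of a canonical filtration are quotients of the predicted modules, and for $\lie{sl}_{n+1}$ they ruled out a kernel by comparing Hilbert series. Chari and Ion \cite{CI} carried out this strategy in all types. It has three substantial inputs: the freeness of global Weyl modules over their endomorphism rings, the expression of the characters of local Weyl modules as specialized Macdonald polynomials, and an identity for those polynomials. For generalizations we refer to Khoroshkin \cite{Kh} and Kato \cite{Ka}.

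In this paper we prove the theorem of \cite{BCM} without counting anything. Let $P$ be the projective cover of the simple module of highest weight $m$, let $Q$ be its largest quotient with weights at most $\ell$, and let $W$ be the global Weyl module of highest weight $\ell$. Transposition of matrices makes $W$ a right module, so we can tensor it with $P$ over $\bu(\lie{sl}_2[t])$. The defining relations of $P$ show that the result is the multiplicity space in $W$ of the simple $\lie{sl}_2$--module of highest weight $m$. The defining relations of $W$ show that it is the top weight space of $Q$. The equality of these two spaces is the reciprocity. The first space is free over a ring of symmetric polynomials, and a basis gives a map from a direct sum of global Weyl modules to $Q$ which is bijective in weight $\ell$. This map is injective because every non--zero submodule of $W$ has a non--zero vector of weight $\ell$.

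The facts about $W$ used here are visible once $W$ is identified with the symmetric tensors in $\bc^2[t]^{\otimes\ell}$. That identification is a theorem of \cite{CP}, and quoting it would conceal part of the work. We prove it in half a page by extending an orbit map across a subspace of codimension two. Thus no result about current algebras is assumed.

Section \ref{prelim} fixes notation and lists the textbook facts that we use, and Section \ref{mainresult} states the theorem. Section \ref{weyl} states the realization of $W$ and draws three consequences from it. The theorem is deduced in Section \ref{proofmain}, and the realization is proved in Section \ref{proofreal}.

We end by indicating what is borrowed. The filtration is the one used in \cite{BCM} and \cite{BBCKL}. The closest predecessor of Lemma \ref{transpose} is the computation in \cite[Section 3]{BBCKL} of the head of a layer by means of dual local Weyl modules. That computation gives the generators of the top weight space, whereas the lemma gives its whole module structure and so makes the comparison of characters unnecessary. Exchanging left and right modules by an anti--involution is a basic device for cellular algebras \cite{GL}, and a two--sided description of the layers appears in \cite{FKM}, where the reciprocity is taken as known. Corollary \ref{three}(iii) is a special case of a result of \cite{BCGM}, and it is used to prove injectivity in the same way in \cite[Section 5]{BCM}. Its analogue fails outside types $A$ and $C$, so we do not claim a new proof of the general theorem of \cite{CI}. Finally, Section \ref{proofreal} is the classical Borel--Weil argument for $SL_2$, carried out over $\bc[t]/(t^N)$. The description of dual global Weyl modules as functions on a space of arcs goes back to Braverman and Finkelberg \cite{BF}; see also \cite{Ma}.

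\section{Preliminaries}\label{prelim}

\subsection{}
We write $\bc$, $\bz$ and $\bz_+$ for the complex numbers, the integers and the non--negative integers. Let $\lie g=\lie{sl}_2$, with its usual basis $x^+,h,x^-$, and let $e_+,e_-$ be the standard basis of $\bc^2$, so that $he_\pm=\pm e_\pm$. For $x\in\lie g$ and $s\in\bz_+$, the element $x\otimes t^s$ of $\lie g[t]=\lie g\otimes\bc[t]$ is denoted by $x_s$, and $x_0$ is identified with $x$. The enveloping algebra $\bu=\bu(\lie g[t])$ is graded by powers of $t$.

Let $\Igr$ be the category of graded $\bu$--modules $M=\bigoplus_{s\in\bz}M[s]$ with all $M[s]$ finite--dimensional, and grade--preserving homomorphisms. We regard weights as integers: $M_\mu$ is the eigenspace of $h$ with eigenvalue $\mu$. The graded character of $M$ is
\[
\chgr M=\sum_{\mu,s\in\bz}\dim M[s]_\mu\; e(\mu)u^s .
\]

\subsection{}\label{sltwo}
For $m\in\bz_+$, let $V(m)$ be the simple $\lie g$--module of highest weight $m$. Any object $M$ of $\Igr$ is a direct sum of such modules over $\lie g$. In particular, its set of weights is symmetric about zero. Put
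\[
H_m(M)=M_m/x^-M_{m+2}.
\]
Checking on each simple summand, we find that
\begin{equation}\label{split}
M_m=x^-M_{m+2}\oplus\{y\in M_m: x^+y=0\},\qquad (x^+)^{m+1}M_{-m-2}\subset x^-M_{m+2},
\end{equation}
and that $\dim H_m(M)[s]$ is the multiplicity of $V(m)$ in $M[s]$.

\subsection{}\label{facts}
Besides the Poincar\'e--Birkhoff--Witt theorem and linear algebra, we use the following three classical facts.
\begin{enumerate}
\item[(a)] The ring of symmetric polynomials in $\bc[t_1,\dots,t_\ell]$ is generated by the power sums, and $\bc[t_1,\dots,t_\ell]$ is a free module of finite rank over it \cite[Ch.~IV, \S6]{BoA}.
\item[(b)] Let $G$ be a connected, simply connected complex Lie group. Every finite--dimensional module for its Lie algebra integrates to a holomorphic representation of $G$, and the group and the Lie algebra have the same invariant subspaces and the same intertwining maps \cite[Ch.~III, \S6]{BoL}.
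\item[(c)] (Hartogs.) A holomorphic function on the complement of a linear subspace of codimension at least two in $\bc^d$ extends holomorphically to $\bc^d$ \cite[Ch.~7, \S1]{GR}.
\end{enumerate}

\section{The Main Result}\label{mainresult}

\subsection{}\label{proj}
Let $m\in\bz_+$ and $r\in\bz$. The simple object $V(m,r)$ of $\Igr$ is $V(m)$ placed in grade $r$, with $\lie g\otimes t\bc[t]$ acting as zero. Filtering a finite--dimensional object $M$ by grade shows that its Jordan--H\"older multiplicities are
\begin{equation}\label{jh}
[M:V(m,s)]=\dim H_m(M)[s].
\end{equation}

The projective cover of $V(m,r)$ is $P(m,r)=\bu\otimes_{\bu(\lie g)}V(m,r)$. It has a generator $p$ of grade $r$ with defining relations
\begin{equation}\label{prel}
x^+p=0,\qquad (h-m)p=0,\qquad (x^-)^{m+1}p=0.
\end{equation}
As a graded $\lie g$--module it is $\bu(\lie g\otimes t\bc[t])\otimes V(m,r)$. Hence it lies in $\Igr$, its weights are congruent to $m$ modulo $2$, and the weights of $P(m,r)[r+s]$ are at most $m+2s$.

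\subsection{}
For $\ell\in\bz_+$, the global Weyl module $W(\ell,r)$ has a generator $w$ of grade $r$ with defining relations
\begin{equation}\label{wrel}
x^+_sw=0\quad(s\ge0),\qquad (h-\ell)w=0,\qquad (x^-)^{\ell+1}w=0.
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem its weights are at most $\ell$, and it is the largest quotient of $P(\ell,r)$ with this property. The local Weyl module is
\[
\Wloc(\ell,r)=W(\ell,r)\Big/\sum_{s>0}\bu h_sw .
\]
We shall see in Corollary \ref{three} that it is finite--dimensional.

\subsection{}
The following is the main theorem of \cite{BCM}, with the filtration made explicit.

\begin{Theorem}\label{main}
Let $m\in\bz_+$ and $r\in\bz$. For $k\in\bz_+$ and $s\in\bz$ put
\[
F_k=\sum_{j\ge k}\bu\,P(m,r)_{m+2j},\qquad n(m,k,s)=[\Wloc(m+2k,r):V(m,s)].
\]
Then $P(m,r)=F_0\supset F_1\supset\cdots$, the intersection of the $F_k$ is zero, and in $\Igr$ we have
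\begin{equation}\label{layers}
F_k/F_{k+1}\cong\bigoplus_{s\in\bz}W(m+2k,s)^{\oplus n(m,k,s)}.
\end{equation}
Moreover,
\begin{equation}\label{char}
\chgr P(m,r)=\sum_{k\ge0}\sum_{s\in\bz}n(m,k,s)\chgr W(m+2k,s).
\end{equation}
\end{Theorem}

The sum in \eqref{layers} is finite and involves only $s\ge r$. The general case follows from the case $r=0$ by shifting all grades, so we take $r=0$ from now on.

\section{Global Weyl modules}\label{weyl}

In this section we fix $\ell\in\bz_+$ and write $W=W(\ell,0)$.

\subsection{}\label{real}
For a vector space $X$, let $\Gamma^\ell(X)\subset X^{\otimes\ell}$ be the space of symmetric tensors. The module $\bc^2[t]$ has the tensor power
\[
T=\bc^2[t]^{\otimes\ell}=(\bc^2)^{\otimes\ell}\otimes\bc[t_1,\dots,t_\ell].
\]
Here $x_s$ acts as $\sum_jt_j^s\,x^{(j)}$, where $x^{(j)}$ denotes $x$ acting on the $j$-th copy of $\bc^2$. Let $A$ be the ring of symmetric polynomials in $t_1,\dots,t_\ell$, let $A_+$ be its ideal of polynomials without constant term, and put $\pi_s=t_1^s+\cdots+t_\ell^s$. Multiplication by $A$ commutes with $\bu$ and with permutations of the factors, and both $A$ and $\bu$ preserve $\Gamma^\ell(\bc^2[t])$.

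The vector $e_+^{\otimes\ell}$ satisfies \eqref{wrel}, so there is a graded homomorphism
\[
\theta:W\to\Gamma^\ell(\bc^2[t]),\qquad \theta(w)=e_+^{\otimes\ell}.
\]
The next statement is due to Chari and Pressley \cite{CP}, who work with the loop algebra. We prove it in Section \ref{proofreal}, independently of everything in between.

\begin{prop}
The map $\theta$ is an isomorphism.
\end{prop}

\subsection{}\label{three}
We identify $W$ with $\Gamma^\ell(\bc^2[t])$, so that $A$ acts on $W$ by $\bu$--endomorphisms.

\begin{cor}\leavevmode
\begin{enumerate}
\item[(i)] We have $W_\ell=Aw$ and $h_sw=\pi_sw$ for $s\ge0$. The module $\Wloc(\ell,0)$ equals $W/A_+W$ and is finite--dimensional.
\item[(ii)] For $m\in\bz_+$, the $A$--module $H_m(W)$ has a finite homogeneous basis, with exactly $[\Wloc(\ell,0):V(m,s)]$ elements of grade $s$.
\item[(iii)] If $y\in W$ and $x_s^+y=0$ for all $s\ge0$, then $y\in W_\ell$.
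\end{enumerate}
\end{cor}

\begin{proof}
By Section \ref{facts}(a), $T$ is a free $A$--module of finite rank. Averaging over the symmetric group shows that $W$ is a direct summand of it, so $W$ is finitely generated and projective over $A$.

(i) The first two formulas are clear in $T$. Since the $\pi_s$ with $s>0$ generate $A_+$, we have $A_+W=\sum_{s>0}\pi_s\bu w=\sum_{s>0}\bu h_sw$. The quotient is finite--dimensional because $W$ is finitely generated over $A$.

(ii) By \eqref{split}, $H=H_m(W)$ is isomorphic to a direct summand of the $A$--module $W$, so it is finitely generated and projective. Lift a homogeneous basis of $H/A_+H$ to $H$. By induction on the grade, the lifts define a surjection from a graded free module onto $H$. This surjection splits and is bijective modulo $A_+$. Its kernel $K$ therefore satisfies $K=A_+K$, and so $K=0$, as one sees from its lowest grade. Thus the lifts are a basis. Their grades are as stated by \eqref{jh}, since
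\[
H/A_+H=W_m/(x^-W_{m+2}+A_+W_m)=H_m(\Wloc(\ell,0)).
\]

(iii) In $T$ we have $\sum_jt_j^s\,(x^+)^{(j)}y=0$ for $0\le s<\ell$. The Vandermonde determinant is non--zero and $T$ is free over $\bc[t_1,\dots,t_\ell]$, so $(x^+)^{(j)}y=0$ for every $j$. Hence $y\in e_+^{\otimes\ell}\otimes\bc[t_1,\dots,t_\ell]$, and $y$ has weight $\ell$.
\end{proof}

\section{Proof of Theorem 1}\label{proofmain}

Fix $m,k\in\bz_+$ and put
\[
\ell=m+2k,\qquad W=W(\ell,0),\qquad P=P(m,0),\qquad Q=P/F_{k+1}.
\]
All weights of $W$ and of $Q$ lie between $-\ell$ and $\ell$, and $F_k/F_{k+1}=\bu Q_\ell$.

\subsection{}
Transposition of matrices gives a grade--preserving anti--involution $\sigma$ of $\bu$, with $\sigma(x_s^\pm)=x_s^\mp$ and $\sigma(h_s)=h_s$. For graded $\bu$--modules $M$ and $L$, let $M\boxtimes L$ be the quotient of $M\otimes_\bc L$ by the relations
\[
ay\boxtimes q=y\boxtimes\sigma(a)q,\qquad a\in\bu,\quad y\in M,\quad q\in L.
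\]
This is the tensor product over $\bu$, with $M$ made into a right module by $\sigma$. It is graded by the sum of the grades, and it is symmetric in $M$ and $L$. Taking $a=h$ shows that $y\boxtimes q=0$ whenever $y$ and $q$ have different weights.

Suppose that $M$ has a generator $v$ of grade zero with homogeneous defining relations $a_iv=0$. As a right module $M$ is then $\bu/\sum_i\sigma(a_i)\bu$, so $q\mapsto v\boxtimes q$ induces a graded isomorphism
\begin{equation}\label{cyclic}
L\Big/\sum_i\sigma(a_i)L\ \cong\ M\boxtimes L .
\end{equation}

\subsection{}\label{transpose}
We apply this to both factors of $W\boxtimes P$.

\begin{lem}
There is an isomorphism of graded vector spaces $\kappa:H_m(W)\to Q_\ell$ such that
\[
\kappa(\pi_sy)=h_s\kappa(y),\qquad s\ge0,\quad y\in H_m(W).
\]
\end{lem}

\begin{proof}
By \eqref{cyclic} and the relations \eqref{prel} of $P$, the map $y\mapsto y\boxtimes p$ identifies $W\boxtimes P$ with
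\[
\frac{W}{x^-W+(h-m)W+(x^+)^{m+1}W}=\frac{W_m}{x^-W_{m+2}+(x^+)^{m+1}W_{-m-2}}=H_m(W),
\]
where the last step is \eqref{split}.

If $q\in P$ has weight greater than $\ell$, then $y\boxtimes aq=\sigma(a)y\boxtimes q=0$ for all $y\in W$ and $a\in\bu$, because $W$ has no such weight. The vectors $aq$ span $F_{k+1}$, and hence $W\boxtimes P=W\boxtimes Q$.

By \eqref{cyclic} and the relations \eqref{wrel} of $W$, the map $q\mapsto w\boxtimes q$ identifies $W\boxtimes Q$ with
\[
\frac{Q}{\sum_sx_s^-Q+(h-\ell)Q+(x^+)^{\ell+1}Q}=\frac{Q_\ell}{\sum_sx_s^-Q_{\ell+2}+(x^+)^{\ell+1}Q_{-\ell-2}}=Q_\ell .
\]

We obtain a graded isomorphism $\kappa$, characterized by the equation $y\boxtimes p=w\boxtimes\kappa(y)$ in $W\boxtimes Q$. Since $\pi_s$ is a $\bu$--endomorphism of $W$, we may apply it to the first factor in this equation. Using Corollary \ref{three}(i), we get
\[
\pi_sy\boxtimes p=\pi_sw\boxtimes\kappa(y)=h_sw\boxtimes\kappa(y)=w\boxtimes h_s\kappa(y),
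\]
which is the required formula.
\end{proof}

\subsection{}
We now prove \eqref{layers}. By Corollary \ref{three}(ii), the $A$--module $H_m(W)$ has a finite homogeneous basis $\{y_i\}$ with $n(m,k,s)$ elements of grade $s$. Let $d_i$ be the grade of $y_i$, and let $w_i$ be the generator of $W(\ell,d_i)$. Since $Q_{\ell+2}=Q_{-\ell-2}=0$, every vector of $Q_\ell$ satisfies \eqref{wrel}. Hence there is a morphism
\[
\Phi:\bigoplus_iW(\ell,d_i)\to Q,\qquad \Phi(w_i)=\kappa(y_i).
\]
By Corollary \ref{three}(i), any vector of weight $\ell$ in the direct sum has the form $\sum_ia_iw_i$ with $a_i\in A$. Write each $a_i$ as a polynomial in the $\pi_s$. The same polynomial in the $h_s$ sends $w_i$ to $a_iw_i$, and by Lemma \ref{transpose} it sends $\kappa(y_i)$ to $\kappa(a_iy_i)$. Therefore
\[
\Phi\Big(\sum_ia_iw_i\Big)=\kappa\Big(\sum_ia_iy_i\Big).
\]
As $\{y_i\}$ is a basis, $\Phi$ is bijective in weight $\ell$. In particular, its image is $\bu Q_\ell=F_k/F_{k+1}$.

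Suppose that $\ker\Phi\ne0$, and take a non--zero vector of largest weight in it. This vector is killed by all the $x_s^+$, and so are its components in the modules $W(\ell,d_i)$. By Corollary \ref{three}(iii) it has weight $\ell$, which is impossible because $\Phi$ is injective in that weight. Thus $\Phi$ is injective, and \eqref{layers} is proved.

\subsection{}
We have $F_0=P$ because $p\in P_m$. By Section \ref{proj}, the space $P_{m+2j}$ lies in grades at least $j$. Since $\bu$ does not lower grades, $F_k[s]=0$ for $k>s$. Hence the $F_k$ have zero intersection and induce a finite filtration on each $P[s]$. Adding the characters of the layers gives \eqref{char}. This proves Theorem \ref{main}, given Proposition \ref{real}.\qed

\section{Proof of Proposition \ref{real}}\label{proofreal}

Let $W=W(\ell,0)$ and fix $N\ge1$. It is enough to prove that $\theta$ is bijective in grades less than $N$.

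\subsection{}
Put
\[
R=\bc[t]/(t^N),\qquad E=R^2,\qquad G=SL_2(R),\qquad M=W\Big/\bigoplus_{s\ge N}W[s],
\]
and let $\bar w$ be the image of $w$ in $M$. The complex Lie group $G$ has Lie algebra $\lie g\otimes R$. It is connected and simply connected, since the maps $g(t)\mapsto g(\varepsilon t)$, $0\le\varepsilon\le1$, deform it onto $SL_2(\bc)$. The module $M$ is finite--dimensional and is killed by $\lie g\otimes t^N\bc[t]$, so by Section \ref{facts}(b) it is a holomorphic representation of $G$. By \eqref{wrel},
\begin{equation}\label{stab}
\begin{pmatrix}1&b\\0&1\end{pmatrix}\bar w=\bar w\quad(b\in R),\qquad
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}\bar w=z^\ell\bar w\quad(z\in\bc^\times).
\end{equation}

\subsection{}\label{orbit}
The symmetric tensors $\Gamma^\ell(E)$, formed over $\bc$, are also a representation of $G$.

\begin{lem}
The $\lie g[t]$--module $\Gamma^\ell(E)$ is generated by $e_+^{\otimes\ell}$, and there is a $\lie g[t]$--homomorphism $\varphi:\Gamma^\ell(E)\to M$ with $\varphi(e_+^{\otimes\ell})=\bar w$.
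\end{lem}

\begin{proof}
The orbit $Ge_+$ consists of the first columns of the matrices in $G$. These are the vectors $\binom ac$ for which $a$ or $c$ is a unit of $R$: the condition is clearly necessary, and in the two cases such a vector is the first column of
\begin{equation}\label{sections}
\begin{pmatrix}a&0\\c&a^{-1}\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}a&-c^{-1}\\c&0\end{pmatrix}.
\end{equation}
Thus $Ge_+=E\setminus tE$ is the complement of a subspace of codimension two.

The stabilizer of $e_+$ is the group of upper unitriangular matrices, which fixes $\bar w$ by \eqref{stab}. Hence
\[
f:E\setminus tE\to M,\qquad f(ge_+)=g\bar w,
\]
is well defined and $G$--equivariant. It is holomorphic, since the matrices \eqref{sections} depend holomorphically on $a$ and $c$. By Hartogs' theorem it extends holomorphically to $E$. Replacing $g$ by $g\operatorname{diag}(z,z^{-1})$ and using \eqref{stab}, we see that $f(zv)=z^\ell f(v)$ for $z\in\bc^\times$. The Taylor series of $f$ at the origin therefore has terms of degree $\ell$ only, so $f$ is a homogeneous polynomial map of degree $\ell$. By polarization,
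\[
f(v)=\varphi(v^{\otimes\ell})
\]
for a linear map $\varphi:\Gamma^\ell(E)\to M$. In particular, $\varphi(e_+^{\otimes\ell})=\bar w$.

The tensors $v^{\otimes\ell}$ with $v\in E$ span $\Gamma^\ell(E)$. Since $Ge_+$ is dense in $E$, those with $v\in Ge_+$ already span it. It follows that $e_+^{\otimes\ell}$ generates $\Gamma^\ell(E)$ under $G$, and that $\varphi$ is $G$--equivariant because $f$ is. By Section \ref{facts}(b), both statements hold for $\lie g\otimes R$ as well.
\end{proof}

\subsection{}
Reduction modulo $t_1^N,\dots,t_\ell^N$ is a graded homomorphism $\rho:\Gamma^\ell(\bc^2[t])\to\Gamma^\ell(E)$ which is bijective in grades less than $N$. Consider
\[
W\xrightarrow{\ \theta\ }\Gamma^\ell(\bc^2[t])\xrightarrow{\ \rho\ }\Gamma^\ell(E)\xrightarrow{\ \varphi\ }M .
\]
By Lemma \ref{orbit}, the map $\rho\theta$ is surjective. The composite $\varphi\rho\theta$ sends $w$ to $\bar w$, so it is the quotient map $W\to M$, which is injective in grades less than $N$. Hence $\rho\theta$ is bijective in those grades, and so is $\theta$. Since $N$ was arbitrary, Proposition \ref{real} is proved, and with it Theorem \ref{main}.\qed

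\end{document}
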